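\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\def\da{\mathrm{da}}
\def\dd{\mathrm{dd}}
\def\M{\mathrm{M}}
\def\des{\mathrm{des}}
\def\asc{\mathrm{asc}}
\def\lmin{\mathrm{LRmin}}
\def\rmin{\mathrm{RLmin}}
\def\st{\mathrm{st}}
\def\sk{\mathrm{sk}}
\def\Sym{\mathfrak{S}}
\def\PRW{\mathrm{PRW}}

\begin{document}

\title[A product formula]{A Product Formula for the
Binomial-Stirling-Eulerian Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ji and Lin expressed the binomial-Stirling-Eulerian polynomials
$\tilde A_n(x,y|\alpha)$ in terms of peaks, double ascents and double descents,
and deduced their $\gamma$-positivity. We prove their theorem by one
application of the product rule. Once the subword of peaks and valleys of a
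permutation is fixed, the other letters are placed independently, and each has
the same weighted number of places as a double ascent and as a double descent.
The proof needs no grammar, group action, induction or generating function. It
also writes the $\gamma$-coefficients as sums of products of linear factors
in $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

The binomial-Eulerian polynomials are the $h$-polynomials of dual stellohedra,
as Postnikov, Reiner and Williams~\cite{prw} showed. They owe their name to
Shareshian and Wachs~\cite{sw}, who recognized their symmetry in an identity of
Chung, Graham and Knuth~\cite{cgk}.

Write $\Sym_n$ for the set of permutations of $[n]:=\{1,\ldots,n\}$. For a word
$\sigma=\sigma_1\cdots\sigma_m$ of distinct positive integers, $\des(\sigma)$
and $\asc(\sigma)$ count the {\em descents} and the {\em ascents}, that is, the
indices $i\in[m-1]$ with $\sigma_i>\sigma_{i+1}$ and with
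$\sigma_i<\sigma_{i+1}$. Let $\PRW_n$ consist of the permutations in $\Sym_n$
that decrease until they reach the letter $1$. Then the
{\em binomial-Eulerian polynomial} is
\[
\tilde A_n(x)=\sum_{\sigma\in\PRW_{n+1}}x^{\asc(\sigma)}.
\]
Its $\gamma$-expansion involves the usual division of letters into four types.

\begin{defi}\label{def:types}
Put $\sigma_0=\sigma_{m+1}=+\infty$. For $1\le i\le m$, the letter $\sigma_i$
is a {\bf peak} if both of its neighbors are smaller, a {\bf valley} if both
are larger, a {\bf double ascent} if $\sigma_{i-1}<\sigma_i<\sigma_{i+1}$, and
a {\bf double descent} if $\sigma_{i-1}>\sigma_i>\sigma_{i+1}$. The numbers of
peaks, double ascents and double descents are written $\M(\sigma)$,
$\da(\sigma)$ and $\dd(\sigma)$.
\end{defi}

Foata and Sch\"utzenberger~\cite{fs} established the $\gamma$-positivity of the
Eulerian polynomials. Its binomial counterpart appears in~\cite{prw}.

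\begin{thm}[Postnikov-Reiner-Williams]\label{thm:PRW}
For $n\ge1$,
\[
\tilde A_n(x)=\sum_{\substack{\sigma\in\PRW_{n+1}\\ \da(\sigma)=0}}
x^{\asc(\sigma)}(1+x)^{n-2\asc(\sigma)}.
\]
\end{thm}

A letter with no smaller letter on its left (resp., right) is a
{\em left-to-right} (resp., {\em right-to-left}) {\em minimum}. Let
$\lmin(\sigma)$ and $\rmin(\sigma)$ count these letters, and put
\[
\st(\sigma)=\lmin(\sigma)+\rmin(\sigma)-2.
\]
Ji and Lin~\cite{JL} used this statistic to define the
{\em binomial-Stirling-Eulerian polynomials}
\[
\tilde A_n(x,y|\alpha)=\sum_{\sigma\in\PRW_{n+1}}
x^{\des(\sigma)}y^{\asc(\sigma)}\alpha^{\st(\sigma)}.
\]
Their main result \cite[Theorem~1.5]{JL} contains Theorem~\ref{thm:PRW} as the
case $\alpha=1$, $u_3=0$.

\begin{thm}[Ji-Lin]\label{thm:main}
Let $n\ge1$. If $u_1u_2=xy$ and $u_3+u_4=x+y$, then
\begin{equation}\label{eq:main}
\tilde A_n(x,y|\alpha)=\sum_{\sigma\in\PRW_{n+1}}
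(u_1u_2)^{\M(\sigma)}u_3^{\da(\sigma)}u_4^{\dd(\sigma)}\alpha^{\st(\sigma)}.
\end{equation}
\end{thm}

Two proofs are given in~\cite{JL}. One sets up a context-free grammar for each
side, justifies each by an induction with several cases, and compares them by a
further induction. The other constructs a group action from two kinds of
involutions, and requires one to check that they commute and how they affect
the statistics. Xu and Zeng~\cite{XZ1} extended Theorem~\ref{thm:main} by means
of Foata's fundamental transformation and cyclic valley-hopping. The theorem
also follows from their recent continued fraction~\cite{XZ2}, which rests on
the Fran\c{c}on--Viennot bijection and Flajolet's theorem. The analogous sums
over the whole symmetric group were studied by Ji~\cite{Ji} with grammars, by
Chen and Fu~\cite{CF} with a group action on forests of increasing trees, and
by Dong, Lin and Pan~\cite{DLP} with Gessel's $q$-compositional formula.

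The purpose of this paper is to prove Theorem~\ref{thm:main} by a direct count.
We sort permutations according to the following subword.

\begin{defi}\label{def:sk}
A {\bf skeleton} on $[n+1]$ is a word
$\tau_1<\tau_2>\tau_3<\cdots>\tau_{2k+1}$, $k\ge0$, of distinct letters of
$[n+1]$, one of which is $1$. With $\tau_0=\tau_{2k+2}=+\infty$, its
{\bf slopes} are the pairs $(\tau_i,\tau_{i+1})$ for $0\le i\le 2k+1$. A slope
{\bf crosses} $v$ if $v$ lies strictly between its two ends, and $c_\tau(v)$ is
the number of falling slopes that cross $v$.
\end{defi}

The peaks and valleys of $\sigma\in\Sym_{n+1}$ alternate, begin and end with a
valley, and include the letter $1$. Hence they form a skeleton, which we denote
by $\sk(\sigma)$. Let $\omega(\sigma)$ be the summand in~\eqref{eq:main}, and
let $v\notin\tau$ mean that $v$ is a letter of $[n+1]$ missing from $\tau$.

\begin{thm}\label{thm:prod}
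For every skeleton $\tau$ on $[n+1]$ with $2k+1$ letters,
\begin{equation}\label{eq:prod}
\sum_{\substack{\sigma\in\Sym_{n+1}\\ \sk(\sigma)=\tau}}\omega(\sigma)
=(u_1u_2)^k(u_3+u_4)^{n-2k}\,\alpha^{\st(\tau)}
\prod_{v\notin\tau}\bigl(\alpha+c_\tau(v)-1\bigr).
\end{equation}
\end{thm}

The variables $u_3$ and $u_4$ occur on the right only through their sum, and
Theorem~\ref{thm:main} follows in a few lines.

The picture of letters lying on slopes is classical. It underlies the
valley-hopping of Foata and Strehl~\cite{fsh}, Shapiro, Woan and
Getu~\cite{SWG} and Br\"and\'en~\cite{br}. The closest precedent for our count
is the unweighted enumeration of permutations with given peak values by
Diaz-Lopez, Harris, Huang, Insko and Nilsen~\cite{DHHIN}, who build
representatives of Foata--Strehl orbits by filling in arrangements of peaks and
valleys. Counting the places of each letter is also the principle of the
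Fran\c{c}on--Viennot encoding~\cite{FV}, and the factors $(\alpha+h)(u_3+u_4)$
occur as coefficients of the continued fractions in~\cite{XZ1,XZ2}. Our
contribution is to observe that the skeleton controls both the Stirling
statistics and membership in $\PRW_{n+1}$, so that this count alone proves
Theorem~\ref{thm:main}. No earlier result is used in the proof.

{\bf Here is the plan of the remaining sections.} Section~\ref{sec:cons} reads
off a formula for the $\gamma$-coefficients. Section~\ref{sec:proof}, which is
independent of it, contains the complete proofs of Theorems~\ref{thm:prod}
and~\ref{thm:main}. Section~\ref{sec:ext} obtains from the same count the
extensions of Theorem~\ref{thm:main} given in~\cite{JL}.

\section{A consequence of Theorem~\ref{thm:prod}}\label{sec:cons}

Each skeleton contributes to a single term of the $\gamma$-expansion.

\begin{thm}\label{thm:gamma}
For $n\ge1$, we have
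\[
\tilde A_n(x,y|\alpha)=\sum_{k=0}^{\lfloor n/2\rfloor}
\tilde\gamma_{n,k}(\alpha)(xy)^k(x+y)^{n-2k}
\]
with
\[
\tilde\gamma_{n,k}(\alpha)=\sum_\tau\alpha^{\rmin(\tau)-1}
\prod_{v\notin\tau}\bigl(\alpha+c_\tau(v)-1\bigr),
\]
where $\tau$ runs over the skeletons on $[n+1]$ with $2k+1$ letters and
$\tau_1=1$.
\end{thm}

\begin{proof}
Sum~\eqref{eq:prod} over the skeletons with $\tau_1=1$, all of which have
$\lmin(\tau)=1$. Then apply Theorem~\ref{thm:main} and~\eqref{eq:PRW} below.
\end{proof}

Since $c_\tau(v)\ge1$, the polynomial $\tilde\gamma_{n,k}(\alpha)$ has
nonnegative coefficients. For $n=4$ and $k=1$, the skeletons are
$132,143,154$, then $142,153$, and finally $152$. They give
\[
\tilde\gamma_{4,1}(\alpha)=3\alpha^3+2\alpha^2(\alpha+1)+\alpha(\alpha+1)^2
=6\alpha^3+4\alpha^2+\alpha,
\]
which is the value listed in~\cite{JL}.

\section{Counting proof of Theorems~\ref{thm:prod} and~\ref{thm:main}}
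\label{sec:proof}

\noindent{\bf Proof of Theorem~\ref{thm:prod}.}
Give a peak, a valley, a double ascent and a double descent the weights
$u_1u_2$, $1$, $u_3$ and $u_4$, respectively. Attach an extra factor $\alpha$
to every left-to-right or right-to-left minimum other than $1$. Only the letter
$1$ is a minimum of both kinds, so $\omega(\sigma)$ is the product of the
weights of the letters of $\sigma$.

A permutation with skeleton $\tau$ is monotone between the two ends of each
slope. So these permutations are obtained, once each, by choosing for every
$v\notin\tau$ an arbitrary slope that crosses $v$, and then writing the letters
on each slope in monotone order from one end to the other.

If a letter has a smaller letter on its left, then it has a smaller valley on
its left, namely the least of all the letters on its left. The same holds on
the right. Hence minima of either kind can be recognized by comparison with the
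letters of $\tau$ alone. It follows that the weights of the letters of $\tau$
always multiply to $(u_1u_2)^k\alpha^{\st(\tau)}$, and that the weight of
$v\notin\tau$ depends only on the slope chosen for $v$.

The sequence $\tau_0,\ldots,\tau_{2k+2}$ starts and ends above $v$, and it
contains $1<v$. Thus the slopes crossing $v$ are falling, rising, \ldots,
falling, rising, with $c_\tau(v)\ge1$ of each kind. The letter $v$ is a double
descent on a falling slope and a double ascent on a rising one. It is a
left-to-right minimum exactly on the first of these slopes, and a right-to-left
minimum exactly on the last. Its possible weights therefore add up to
\begin{equation}\label{eq:letter}
\alpha u_4+(c_\tau(v)-1)(u_3+u_4)+\alpha u_3
=\bigl(\alpha+c_\tau(v)-1\bigr)(u_3+u_4).
\end{equation}
Multiplying over the $n-2k$ letters $v\notin\tau$ gives~\eqref{eq:prod}. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}.}
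A permutation decreases until its first valley and no further, so
\begin{equation}\label{eq:PRW}
\PRW_{n+1}=\{\sigma\in\Sym_{n+1}:\sk(\sigma)\text{ begins with }1\}.
\end{equation}
By~\eqref{eq:prod}, the right side of~\eqref{eq:main} is therefore a polynomial
in $u_1u_2$, $u_3+u_4$ and $\alpha$. Its value is unchanged if we replace
$(u_1,u_2,u_3,u_4)$ by $(x,y,y,x)$. Looking at the larger letter of each
descent and of each ascent shows that $\des=\M+\dd$ and $\asc=\M+\da$. Hence
this replacement turns $\omega(\sigma)$ into
$x^{\des(\sigma)}y^{\asc(\sigma)}\alpha^{\st(\sigma)}$. \qed

\medskip
As an illustration, take $n=5$ and $\tau=153$. The table lists the weight of
each missing letter on each slope that crosses it.
\[
\begin{array}{c|cccc|c}
v&(+\infty,1)&(1,5)&(5,3)&(3,+\infty)&\text{sum}\\ \hline
2&\alpha u_4&\alpha u_3& & &\alpha(u_3+u_4)\\
4&\alpha u_4&u_3&u_4&\alpha u_3&(\alpha+1)(u_3+u_4)\\
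6&\alpha u_4& & &\alpha u_3&\alpha(u_3+u_4)
\end{array}
\]
A permutation with skeleton $153$ amounts to a choice of one slope in each row.
For instance, putting $2$, $4$ and $6$ on $(1,5)$, $(5,3)$ and $(+\infty,1)$
gives $612543$. The skeleton itself has weight $\alpha u_1u_2$, so the $16$
permutations have total weight $\alpha^3(\alpha+1)u_1u_2(u_3+u_4)^3$.

\section{Extensions of Theorem~\ref{thm:main} by the same count}\label{sec:ext}

Each of the two proofs in~\cite{JL} yields an extension of
Theorem~\ref{thm:main}. We check here that both extensions are covered.

\subsection{A refinement with a fifth variable}
Let $\ell(\sigma)$ be the number of double descents of $\sigma$ that are
left-to-right minima.

\begin{thm}\label{thm:five}
Let $\Pi\subseteq\Sym_{n+1}$ consist of all permutations whose skeleton lies in
a prescribed set. If $u_1u_2=xy$, $u_3+u_4=x+y$ and $u_3+u_5=y+z$, then
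\begin{align*}
&\sum_{\sigma\in\Pi}x^{\des(\sigma)-\ell(\sigma)}y^{\asc(\sigma)}
z^{\ell(\sigma)}\alpha^{\st(\sigma)}\\
&\qquad=\sum_{\sigma\in\Pi}(u_1u_2)^{\M(\sigma)}u_3^{\da(\sigma)}
u_4^{\dd(\sigma)-\ell(\sigma)}u_5^{\ell(\sigma)}\alpha^{\st(\sigma)}.
\end{align*}
\end{thm}

\begin{proof}
The only change in the count is that $v\notin\tau$ has weight $\alpha u_5$ on
the first slope crossing it. The sum~\eqref{eq:letter} becomes
\[
\alpha(u_3+u_5)+(c_\tau(v)-1)(u_3+u_4).
\]
So we may replace $(u_1,\ldots,u_5)$ by $(x,y,y,x,z)$ on the right side, which
gives the left side.
\end{proof}

On $\PRW_{n+1}$ we have $\ell=\lmin-1$, so the choice $\Pi=\PRW_{n+1}$ gives
\cite[Theorem~3.3]{JL}. The choice $\Pi=\Sym_{n+1}$, $z=x$, $u_5=u_4$ gives
Ji's identity for the Stirling-Eulerian polynomials
(see \cite{Ji} and \cite[Theorem~1.6]{JL}).

\subsection{Sets invariant under the Ji--Lin action}
The action in \cite[Section~5]{JL} is generated by the following maps $\Phi_v$.
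If $v$ is a peak or a valley of $\sigma$, then $\Phi_v(\sigma)=\sigma$. A
double ascent $v$ that is not a right-to-left minimum jumps over the maximal
block of larger letters following it. A double ascent $v$ that is a
right-to-left minimum moves to just before the first letter smaller than $v$.
Double descents obey the mirror-image rules.

Let $\tau=\sk(\sigma)$ and $v\notin\tau$. Number the slopes crossing $v$ from
left to right by $1,\ldots,2c$, where $c=c_\tau(v)$. After $v$ is deleted from
$\sigma$, each of these slopes contains exactly one pair of adjacent entries
lying on opposite sides of $v$, and there are no other such pairs. Thus
$\Phi_v$ changes only the slope chosen for $v$, and it does so by the
involution
\[
(2\ \ 3)(4\ \ 5)\cdots(2c-2\ \ \,2c-1)(2c\ \ 1).
\]
An orbit is therefore obtained by restricting each $v\notin\tau$ to one of
these pairs of slopes. The two weights in a pair add up to $u_3+u_4$ or to
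$\alpha(u_3+u_4)$, so the sum of $\omega$ over an orbit is a polynomial in
$u_1u_2$, $u_3+u_4$ and $\alpha$. Substituting $(x,y,y,x)$ as before, we obtain
\[
\sum_{\sigma\in\Pi}x^{\des(\sigma)}y^{\asc(\sigma)}\alpha^{\st(\sigma)}
=\sum_{\sigma\in\Pi}\omega(\sigma)
\]
for every union of orbits $\Pi$, whenever $u_1u_2=xy$ and $u_3+u_4=x+y$. This
is \cite[Theorem~5.3]{JL}.

\end{document}
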